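\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\bn}{\bm n}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Be}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Uniqueness of $p$-Ginzburg--Landau critical points on the disk for $p$ near $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the critical point case of Brezis's Open Problem~2.3 affirmatively for every $p$ in an interval $(2,p_0)$. In this range, and for small $\e$, the $p$-Ginzburg--Landau energy on the unit disk with boundary value $x$ has exactly one critical point. It is radial and converges to $x/|x|$ as $\e\downarrow0$. No energy bound, stability or symmetry is assumed. In any strictly star-shaped domain, again for $p>2$ close to $2$, we show that all critical points have a bounded number of vortices and satisfy the optimal energy bound. The classical Pohozaev identity gives no such information when $p>2$. We replace the dilation in that identity by a vector field which solves a Beltrami equation built from the stress tensor of the critical point.
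\end{abstract}

\maketitle

\section{The problem and the sign in the Pohozaev identity}

We identify $\R^2$ with $\C$, and write $x^\perp=ix$, $x\wedge y=x^\perp\cdot y$ and $\bn(x)=x/|x|$. The disk with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Let $\Omega\subset\R^2$ be a smooth bounded domain with outer normal $\nu$, and let $g\in C^\infty(\partial\Omega;\Sone)$. For $p>2$ and $\e>0$, set
\begin{equation}
 \E_\e(u)=\int_\Omega\left(\frac{|\nabla u|^p}{p}+\frac{(1-|u|^2)^2}{4\e^2}\right)dx,
 \qquad \ell=\e^{2/p},
\end{equation}
where $|\nabla u|$ is the Frobenius norm. The critical points of $\E_\e$ with trace $g$ are the weak solutions $u\in W^{1,p}(\Omega;\R^2)$ of
\begin{equation}\label{eq:GL}
 -\ell^p\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)=(1-|u|^2)u\quad\text{in }\Omega,
 \qquad u=g\quad\text{on }\partial\Omega.
\end{equation}

Open Problem~2.3 in \cite{Brezis} concerns $\Omega=B_1$ and $g(x)=x$. It has two parts: do the minimizers converge to $\bn$ at every $x\ne0$ as $\e\downarrow0$, and do all critical points? Di Fratta, Slastikov and Zarnescu \cite{DSZ} settled the first part for every $p>2$, by comparison arguments that depend on minimality. We settle the second part for $p$ in a right neighborhood of $2$, by proving that there is only one critical point.

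\begin{theorem}\label{thm:main}
Let $\Omega=B_1$ and $g(x)=x$. There exist $p_0>2$ and $\e_0>0$ such that \eqref{eq:GL} has exactly one solution $u_\e$ whenever $2<p<p_0$ and $0<\e<\e_0$. It has the form $f_\e(|x|)\bn(x)$ with $f_\e>0$ on $(0,1]$. For every fixed $p\in(2,p_0)$ and $r\in(0,1)$,
\begin{equation}\label{eq:conv}
 u_\e\longrightarrow\bn\quad\text{in }C^1(\overline{B_1}\setminus B_r)
 \qquad\text{as }\e\downarrow0.
\end{equation}
\end{theorem}

The main step is an a priori estimate for arbitrary solutions. It holds in the setting where Bethuel, Brezis and H\'elein \cite[Chapter~X]{BBH} treated nonminimizing solutions for $p=2$.

\begin{theorem}\label{thm:star}
Assume that $x\cdot\nu>0$ on $\partial\Omega$. There exist $p_1>2$ and $C>0$, depending only on $\Omega$ and $g$, such that for $2<p<p_1$ and $0<\e\le1$ every solution of \eqref{eq:GL} belongs to $C^1(\overline\Omega)$ and satisfies
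\begin{equation}\label{eq:apriori}
 \int_\Omega(1-|u|^2)^2\le C\ell^2,\qquad
 \int_{\partial\Omega}|\nabla u|^p\le C,\qquad
 \E_\e(u)\le\frac{C\ell^{2-p}}{p-2}.
\end{equation}
The set $\{|u|<1/2\}$ is covered by at most $C$ disks of radius $\ell$. For fixed $p$, every sequence of solutions with $\e\to0$ has a subsequence that converges in $C^1_{\rm loc}(\overline\Omega\setminus\Sigma)$, for some finite set $\Sigma$, to a $p$-harmonic map into $\Sone$.
\end{theorem}

\begin{remark}[Scope of the results]
When $\deg g\ne0$, the minimum of $\E_\e$ is itself of order $\ell^{2-p}$ for fixed $p$. The exponents $p_0$ and $p_1$ are not explicit, and we do not decide Brezis's second question for $p\ge p_0$. The restriction $\e<\e_0$ can be dropped if one uses a recent preprint on the case $p=2$; see Remark~\ref{rem:all}.
\end{remark}

\begin{remark}[Why the quadratic estimate does not persist]
For $p=2$, the Pohozaev identity bounds the potential energy of every solution. For $p>2$ it reads
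\begin{equation}\label{eq:classical}
 \frac12\int_\Omega(1-|u|^2)^2-\frac{p-2}{p}\int_\Omega\ell^p|\nabla u|^p
 =\int_{\partial\Omega}x\cdot T\nu,
\end{equation}
where $T$ is the stress tensor \eqref{eq:T}. For a single vortex, both terms on the left are of order $\ell^2$, while the right side is of order $\ell^p$. Thus, however small $p-2$ is, the new term cancels the potential energy to leading order as $\e\downarrow0$.

We test $\dv T=0$ against a field $X$ that stretches $p-1$ times faster along one principal direction of $T$ than along the other. This removes the negative term wherever $\nabla u$ has rank one, and leaves the potential energy multiplied by the weight $w=\frac12\dv X$. For the radial vortex, $X=|x|^{p-2}x$. In general $X$ depends on the unknown solution, but the mean of $w$ on any disk of radius $\ell$ is still at least $c\ell^{p-2}$. Each vortex therefore contributes at least $c\ell^p$, which is the size of the boundary term.
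\end{remark}

\begin{remark}[Earlier work]
For $p=2$ and small $\e$, uniqueness on the disk is due to Pacard and Rivi\`ere \cite[Theorem~10.2]{PR}. For $p=2$ and all $\e$, uniqueness of the minimizer was proved in \cite{CLWY,IN}, and uniqueness of the solution in the preprint \cite{DLLM}. For $p>2$, Almog, Berlyand, Golovaty and Shafrir \cite{ABGS} studied the radial vortex in the plane and proved its stability for $p\le4$. To our knowledge, the literature does not contain exact symmetry for any $p>2$, even for minimizers. When $p$ equals the dimension $n\ge3$, critical points were analyzed under an assumed energy bound in \cite{GSZ}.

Several tools come from elsewhere. Pohozaev identities with adapted vector fields appear in \cite{Mir96,PR}. Stern \cite{Stern} used the stress tensor to study $p$-harmonic maps into $\Sone$ as $p\uparrow2$. Our field $X$ solves a reduced Beltrami equation, for which positivity of $w$ and a reverse H\"older inequality are known \cite{AN,AJ} through the theory of adjoint solutions \cite{FS}. We prove directly the quantitative form that we need.
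\end{remark}

Section~\ref{sec:reg} contains regularity estimates that are uniform as $p\downarrow2$. Section~\ref{sec:weight} constructs $X$, and Section~\ref{sec:poh} proves the weighted Pohozaev estimate and Theorem~\ref{thm:star}. In Section~\ref{sec:one}, the sharp constant in that estimate shows that a solution on the disk has a single vortex. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by showing that the Jacobi field generated by rotations about this vortex vanishes.

\section{Regularity at the natural scale and away from the cores}\label{sec:reg}

From now on $x\cdot\nu>0$ on $\partial\Omega$, $0<\e\le1$ and $2<p<p_1$. The exponent $p_1\le3$ depends only on $\Omega$ and $g$ and will be decreased finitely many times. Positive constants $C,c$ depend only on $\Omega$, $g$ and their subscripts; \emph{they never depend on $p$ or $\e$}. We write $\Omega_r(x)=\Omega\cap B_r(x)$ and
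\[
 \|u\|_{x,r}=r\sup_{\Omega_r(x)}|\nabla u|+r^{5/4}[\nabla u]_{C^{1/4}(\Omega_r(x))}.
\]

\begin{lemma}[Uniform gradient estimate]\label{lem:reg}
Let $u\in W^{1,p}(\Omega;\R^2)$ have trace $g$ and satisfy $|u|\le1$ and $-\dv(|\nabla u|^{p-2}\nabla u)=f\in L^4(\Omega)$. Then, for $x\in\overline\Omega$ and $0<r\le1$,
\begin{equation}\label{eq:reg}
 \|u\|_{x,r}\le C\bigl(1+r^{p-1/2}\|f\|_{L^4(\Omega_{2r}(x))}\bigr).
\end{equation}
Moreover, $\dv\bigl(\frac1p|\nabla u|^pI-|\nabla u|^{p-2}\nabla u^{\top}\nabla u\bigr)=\nabla u^{\top}f$ in $\Omega$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We regularize the system and then use the scaling method of Simon \cite{Simon}.

\smallskip\noindent\emph{Step 1: regularization.}
Let $A_\delta(Z)=(\delta+|Z|^2)^{(p-2)/2}Z$ for $\delta>0$. Given $z\in C^1(\overline\Omega;\R^2)$, consider the linear problem
\[
 \Delta y^\alpha+(p-2)\frac{\partial_iz^\alpha\,\partial_jz^\beta}{\delta+|\nabla z|^2}\,\partial_{ij}y^\beta
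 =-(\delta+|\nabla z|^2)^{(2-p)/2}f^\alpha,\qquad y_{|\partial\Omega}=g.
\]
If $p_1-2$ is small, the $W^{2,4}$ estimate for $\Delta$ and a Neumann series give a unique solution, bounded in $W^{2,4}$ independently of $z$. By Schauder's fixed point theorem, there is $u_\delta\in W^{2,4}\subset C^{1,1/2}(\overline\Omega)$ with trace $g$ and $-\dv A_\delta(\nabla u_\delta)=f$. The chain rule gives
\[
 \dv\Bigl(\tfrac1p(\delta+|\nabla u_\delta|^2)^{p/2}I-\nabla u_\delta^\top A_\delta(\nabla u_\delta)\Bigr)=\nabla u_\delta^\top f.
\]
The maps $u_\delta$ and $u$ are the unique minimizers of the corresponding convex functionals. Hence $u_\delta\to u$ weakly in $W^{1,p}$, and so uniformly, as $\delta\downarrow0$. Both assertions follow once we prove \eqref{eq:reg} for $u_\delta$ under the assumption $|u_\delta|\le2$.

\smallskip\noindent\emph{Step 2: the estimate.}
Let $z(y)=u_\delta(x+ry)$ on $D=(\Omega-x)/r$. It solves a system of the same form, and we keep the names $\delta,f,g$ for the rescaled data. The domains $D$ are uniformly smooth, and the boundary data are uniformly bounded in $C^2$. Put $d(y)=2-|y|$ and
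\[
 N=\sup_{y\ne y'\in D\cap B_2}\min\{d(y),d(y')\}^{5/4}\,\frac{|\nabla z(y)-\nabla z(y')|}{|y-y'|^{1/4}}<\infty.
\]
Since $|z|\le2$, interpolation on interior cones gives, for all $\gamma>0$,
\begin{equation}\label{eq:interp}
 \sup_{D\cap B_2}d\,|\nabla z|\le\gamma N+C_\gamma.
\end{equation}
It therefore suffices to show $N\le C(1+\|f\|_{L^4(D\cap B_2)})$.

If no choice of $p_1$ and $C$ works, there is a sequence, whose index we omit, with $p\to2$, $N\to\infty$ and $\|f\|_{L^4(D\cap B_2)}/N\to0$. Choose points $y_0,y_1$ realizing at least $N/2$, with $d_0=d(y_0)\le d(y_1)$, and let $s=|y_0-y_1|$. By \eqref{eq:interp}, $s/d_0\to0$. Set
\[
 \lambda=Nd_0^{-5/4}s^{1/4},\qquad Q=\frac{\nabla z(y_0)}{\lambda},\qquad
 \psi(y)=\frac{z(y_0+sy)-z(y_0)}{\lambda s}-Qy.
\]
Then $\psi(0)=0$, $\nabla\psi(0)=0$, and $[\nabla\psi]_{C^{1/4}}\le1+o(1)$ on bounded sets. Also $|\nabla\psi|\ge1/2$ somewhere on the unit circle. A subsequence converges in $C^1_{\rm loc}$ to a map $\psi_\infty$ on the plane or on a half-plane, with the same properties.

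Put $\delta'=\delta/\lambda^2$, $b^2=1+\delta'+|Q|^2$ and $\widetilde A(Z)=b^{2-p}(A_{\delta'}(Q+Z)-A_{\delta'}(Q))$. On bounded sets,
\[
 \|\dv\widetilde A(\nabla\psi)\|_{L^4}\le s^{1/2}\lambda^{1-p}\|f\|_{L^4(D\cap B_2)}
 \le Cs^{(3-p)/4}N^{1-p}\|f\|_{L^4(D\cap B_2)}\longrightarrow0.
\]
Moreover $\widetilde A(Z)\to Z$ locally uniformly. If $b$ stays bounded, this holds because $A_{\delta'}$ tends to the identity locally uniformly. If $b\to\infty$, it holds because $b^{2-p}DA_{\delta'}(Q+Z)\to I$ locally uniformly in $Z$. Thus $\psi_\infty$ is harmonic.

In the half-plane case, let $\tau$ be the unit tangent to the boundary. Then $\partial_\tau\psi=\lambda^{-1}(\partial_\tau g-\nabla z(y_0)\tau)$. By \eqref{eq:interp}, its oscillation on a rescaled arc of length $L$ is at most $CLs\lambda^{-1}N/d_0\le CLs^{3/4}\to0$. Hence $\psi_\infty$ is affine on the boundary line, and we may subtract an affine map and reflect. Since $|\nabla\psi_\infty(y)|\le|y|^{1/4}$, Liouville's theorem shows in both cases that $\nabla\psi_\infty$ is constant. This is a contradiction.
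\end{proof}

Now let $u$ solve \eqref{eq:GL}. Testing with $(1-1/|u|)_+u$ gives $|u|\le1$. Set
\[
 v=1-|u|^2,\qquad e=\ell^p|\nabla u|^p,\qquad J=|\nabla u|^{p-2}\,u\wedge\nabla u,\qquad k=\frac{p-2}{p}.
\]
Taking the scalar and wedge products of \eqref{eq:GL} with $u$, we obtain
\begin{equation}\label{eq:v}
 -\ell^p\dv(|\nabla u|^{p-2}\nabla v)+2v(1-v)=2e,\qquad \dv J=0.
\end{equation}
Lemma~\ref{lem:reg}, applied with $r=\ell$, gives
\begin{equation}\label{eq:lip}
 \|u\|_{x,\ell}\le C\quad(x\in\overline\Omega),\qquad\text{so that}\quad e\le C,\quad|\nabla v|\le C/\ell.
\end{equation}
It also shows that the stress tensor
\begin{equation}\label{eq:T}
 T=\Bigl(\frac ep+\frac{v^2}{4}\Bigr)I-\ell^p|\nabla u|^{p-2}\nabla u^\top\nabla u
\end{equation}
is continuous on $\overline\Omega$ and divergence free in $\Omega$.

Where $u\ne0$, let $\rho=|u|$ and let $\xi=\rho^{-2}u\wedge\nabla u$ be the phase gradient. Then $|\nabla u|^p=|\nabla u|^{p-2}|\nabla\rho|^2+J\cdot\xi$. Suppose that $\omega\ge0$ is Lipschitz and $\rho\ge1/2$ on its support. Test \eqref{eq:GL} with $\omega(1-\rho)u/\rho$. The right side is nonnegative and $\rho(1-\rho)\le\rho^2$, so
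\begin{equation}\label{eq:mod}
 \int_\Omega\omega|\nabla u|^{p-2}|\nabla\rho|^2\le\int_\Omega\omega J\cdot\xi+\int_\Omega|\nabla u|^{p-1}|\nabla\omega|.
\end{equation}
If $\phi$ is Lipschitz and $\omega\phi=0$ on $\partial\Omega$, then $\int_\Omega J\cdot\nabla(\omega\phi)=0$. Therefore
\begin{equation}\label{eq:cacc}
 \int_\Omega\omega|\nabla u|^p\le2\int_\Omega\omega J\cdot(\xi-\nabla\phi)+\int_\Omega|\nabla u|^{p-1}(1+2|\phi|)|\nabla\omega|.
\end{equation}

\begin{lemma}[Estimates away from the cores]\label{lem:free}
Let $x\in\overline\Omega$ and $0<r\le1$. If $|u|\ge1/2$ on $\Omega_{4r}(x)$ and $\int_{\Omega_{4r}(x)}|\nabla u|^2\le\Lambda$, then
\begin{equation}\label{eq:free}
 \|u\|_{x,r}+(r/\ell)^p\,r^{-1/2}\|v\|_{L^4(\Omega_r(x))}\le C_\Lambda.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Suppose first that $r|\nabla u|\le\Lambda'$ on $\Omega_{3r}(x)$. Let $\chi$ be a cutoff between $B_{2r}(x)$ and $B_{3r}(x)$. Testing \eqref{eq:v} with $\chi^4v^3$ and using $1-v\ge1/4$ gives $\int\chi^4v^4\le C_{\Lambda'}(\ell/r)^p\int\chi^3v^3$. Hence $\|v\|_{L^4(\Omega_{2r}(x))}\le C_{\Lambda'}(\ell/r)^pr^{1/2}$, and Lemma~\ref{lem:reg} yields \eqref{eq:free} with a constant $C_{\Lambda'}$.

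It remains to bound $\max_y(4r-|y-x|)|\nabla u(y)|$ in terms of $\Lambda$. Suppose that this maximum, attained at $y_0$, tends to infinity along a sequence of solutions. We may assume that the exponents converge to some $\bar p\ge2$. The maps $u(y_0+\cdot/|\nabla u(y_0)|)$ have gradient at most $2$ on larger and larger disks. By the first paragraph, a subsequence converges in $C^1_{\rm loc}$ to a map $U$ with
\[
 \tfrac12\le|U|\le1,\qquad|\nabla U|\le2,\qquad|\nabla U(0)|=1,\qquad\nabla U\in L^2.
\]
Its domain is the plane, or a half-plane on whose boundary $U$ is constant. The relations $\dv J=0$ and \eqref{eq:mod} pass to the limit, so $U$ satisfies \eqref{eq:cacc} for compactly supported $\omega$.

Let $G_R$ be the annulus with radii $R$ and $2R$ about a fixed point. In the second case we take this point on the boundary and intersect $G_R$ with the half-plane. Let $\omega$ be the corresponding cutoff. Let $\phi$ be a phase of $U$ minus a constant, chosen so that $\phi$ has zero mean on $G_R$ in the first case and vanishes on the boundary in the second. By Poincar\'e's inequality,
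\[
 \int\omega|\nabla U|^{\bar p}\le\frac CR\int_{G_R}|\nabla U|(1+|\phi|)
 \le C\|\nabla U\|_{L^2(G_R)}\bigl(1+\|\nabla U\|_{L^2(G_R)}\bigr).
\]
Letting $R\to\infty$ gives $\nabla U\equiv0$, a contradiction.
\end{proof}

\section{A vector field with prescribed stretching directions}\label{sec:weight}

Let $\Ca G=\frac1{\pi z}*G$ be the Cauchy transform and $\Be=\partial\Ca$ the Beurling transform, so that $\bar\partial\Ca G=G$. We denote the Hardy--Littlewood maximal operator by $M$, and the mean of $w$ on a disk $B$ by $w_B$. We fix
\[
 q=12/11.
\]

\begin{lemma}[The field and its weight]\label{lem:weight}
There is $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$, and let $\mu:\C\to\C$ be measurable with $|\mu|\le\kappa\mathbf 1_\Omega$. Then there exists $X\in W^{1,4}_{\rm loc}(\C;\C)$ such that $w=\re\partial X=\frac12\dv X$ is positive almost everywhere and
\begin{equation}\label{eq:beltrami}
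 \bar\partial X=\mu w,\qquad\|X-z\|_{L^\infty}+\|w-1\|_{L^2}+\|w-1\|_{L^4}\le C\kappa.
\end{equation}
For every disk $B$, every $x\in\R^2$ and every $0<r\le1$,
\begin{gather}
 \Bigl(\fint_B|w-w_B|^2\Bigr)^{1/2}\le C_0\kappa\,w_B,\label{eq:osc}\\
 \fint_Bw^{13}\,\fint_Bw^{-13}\le4,\label{eq:Ap}\\
 w_{B_r(x)}\ge(1-C\kappa)\,r^{2\kappa/(1-\kappa)},\label{eq:lower}
\end{gather}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{remark}[Use of the estimates]\label{rem:Ap}
For $\kappa=k$, the exponent in \eqref{eq:lower} is exactly $p-2$. By \eqref{eq:Ap} and Jensen's inequality, $(\fint_Bw^{13})^{1/13}\le2w_B$ and $w_B(\fint_Bw^{-11})^{1/11}\le2$. Thus $w$ belongs to the Muckenhoupt class $A_q\subset A_2$ with constant at most $2$. By the theorems of Muckenhoupt and of Coifman and Fefferman \cite{CF}, the operators $M$ and $\Be$ are bounded on $L^q(w)$ and $L^2(w)$ by absolute constants.
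\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
For small $\kappa$, a Neumann series solves $w=1+\re\Be(\mu w)$ with $w-1\in L^2\cap L^4$. The field $X=z+\Ca(\mu w)$ then satisfies \eqref{eq:beltrami}. We pass the smallness of the oscillation of $w$ from large disks to small ones, and deduce the other bounds.

\smallskip\noindent\emph{Step 1: oscillation and sign.}
Write $O(B)$ for the left side of \eqref{eq:osc}. The $L^2$ bound for $\Be$ on $2B$ and the smoothness of its kernel outside $2B$ give an absolute constant $C_1$ such that
\begin{equation}\label{eq:sharp}
 O(B)\le C_1\kappa\sum_{j\ge1}2^{-j}\Bigl(\fint_{2^jB}w^2\Bigr)^{1/2}.
\end{equation}
Let $C_0=6C_1$ and assume $6C_0\kappa\le1$. Call $B$ \emph{good} if $w_B>0$ and \eqref{eq:osc} holds. Since $w-1\in L^2$, all sufficiently large disks are good. Suppose that $2^jB$ is good for every $j\ge1$. Then
\[
 |w_{2^{j-1}B}-w_{2^jB}|\le2O(2^jB)\le\tfrac13w_{2^jB}.
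\]
It follows that $w_B>0$ and $(\fint_{2^jB}w^2)^{1/2}\le2w_{2^jB}\le2(3/2)^jw_B$. Now \eqref{eq:sharp} gives $O(B)\le6C_1\kappa w_B$, so $B$ is good. By downward induction every disk is good. In particular $w\ge0$.

\smallskip\noindent\emph{Step 2: proof of \eqref{eq:Ap}.}
Let $\delta>0$. By \eqref{eq:osc} and Chebyshev's inequality,
\[
 |\log(w+\delta)-\log(w_B+\delta)|\le2\sqrt\kappa
\]
on $B$ outside a set of measure at most $C_0^2\kappa|B|$. The John--Str\"omberg theorem \cite{Str} states that a function which, on every square, is within $\lambda$ of some constant outside a quarter of the square has BMO norm at most $C\lambda$. Hence $\|\log(w+\delta)\|_{\rm BMO}\le C\sqrt\kappa$ if $\kappa_0$ is small. After decreasing $\kappa_0$, the John--Nirenberg inequality gives \eqref{eq:Ap} for $w+\delta$. We let $\delta\downarrow0$, which also shows that $w>0$ almost everywhere.

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:lower}.}
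Let $P(r)=2\int_{B_r(x)}w=\int_{\partial B_r(x)}X\cdot\nu$. For the unit tangent $\tau$ to this circle,
\[
 \tau\cdot\partial_\tau X=w+\re(\bar\tau^2\,\bar\partial X)\ge(1-\kappa)w.
\]
Integrating by parts along the circle gives, for almost every $r$,
\[
 \frac{P(r)}r=\int_{\partial B_r(x)}\tau\cdot\partial_\tau X\ge\frac{1-\kappa}2P'(r).
\]
So $r^{-2/(1-\kappa)}P(r)$ is nonincreasing. Since $w_{B_1(x)}\ge1-C\kappa$ by \eqref{eq:beltrami}, this proves \eqref{eq:lower}.
\end{proof}

\section{The weighted Pohozaev identity and the number of cores}\label{sec:poh}

Let $u$ solve \eqref{eq:GL}, and let $\sigma$ be the smaller singular value of $\nabla u$. Set
\[
 t=\operatorname{tr}T,\qquad h=T_{11}-T_{22}+2iT_{12},\qquad m=\ell^p|\nabla u|^{p-2}\sigma^2.
\]
We extend $v,e,t,h,m$ by zero outside $\Omega$; integrals without a domain are over $\R^2$ in this section. Since $|h|$ is the difference of the eigenvalues of $T$,
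\begin{equation}\label{eq:th}
 t=\tfrac12v^2-ke,\qquad|h|=e-2m.
\end{equation}

For $k\le\kappa\le\kappa_0$, let $X$ and $w$ be given by Lemma~\ref{lem:weight} with
\[
 \mu=\kappa\,h/|h|\quad\text{where }h\ne0,\qquad\mu=0\quad\text{elsewhere}.
\]
Then $T:\nabla X=t\re\partial X+\re(\bar h\,\bar\partial X)=w(t+\kappa|h|)$. The identity $\int_\Omega T:\nabla X=\int_{\partial\Omega}X\cdot T\nu$ holds by density, because $T$ is continuous and divergence free. With \eqref{eq:th} it becomes
\begin{equation}\label{eq:poh}
 \frac12\int wv^2+(\kappa-k)\int we=\int_{\partial\Omega}X\cdot T\nu+2\kappa\int wm.
\end{equation}
The negative term in \eqref{eq:classical} has been replaced by one involving $m$, which vanishes for maps into $\Sone$. We control it through the function
\[
 F(x)=\Bigl(\fint_{B_\ell(x)}(m+v^2)\Bigr)^{12/13}.
\]

\begin{proposition}[Weighted Pohozaev estimate]\label{prop:poh}
There is $\kappa_1\in(0,\kappa_0]$, depending only on $\Omega$ and $g$, such that for $k\le\kappa\le\kappa_1$,
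\begin{equation}\label{eq:key}
 \int w(v^2+F)+(\kappa-k)\int we+\int_{\partial\Omega}e\le C\ell^p.
\end{equation}
If $\Omega=B_1$, $g(x)=x$ and $\kappa=k$, then
\begin{equation}\label{eq:disk}
 \ell^{-p}\int wv^2+\int_{\partial B_1}|\partial_\nu u|^2\le2\pi+Ck.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:poh}]
We first bound $m$ by the potential and a superlinear power of $e$. We then bound that power using $\dv T=0$, and finally absorb the last term of \eqref{eq:poh}. All the integrals below are finite by \eqref{eq:lip}.

\smallskip\noindent\emph{Step 1: the modulus equation.}
Let $B$ be a disk of radius $\ell/2$. Then $B\subset B_\ell(x)$ for each $x\in B$. H\"older's inequality, Remark~\ref{rem:Ap} and the bounds $m\le C$, $v\le1$ give
\begin{equation}\label{eq:small}
 \int_Bwm+w_B\int_Bv^2\le Cw_B|B|\Bigl(\fint_B(m+v^2)\Bigr)^{12/13}\le C\int_BwF.
\end{equation}
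Summing over a cover with bounded overlap, we get
\begin{equation}\label{eq:mF}
 \int wm\le C\int wF.
\end{equation}

To estimate $F$, put $D=\ell^p|\nabla u|^{p-2}|\nabla v|^2$ in $\Omega$ and $D=0$ outside. Since $\sigma|u|\le|\nabla u^\top u|=|\nabla v|/2$, we have $m\le D/4+ve$. Fix $x\in\R^2$, let $\eta(y)=\ell^{-2}\exp(-\beta|y-x|/\ell)$, and test \eqref{eq:v} with $\eta v$. By \eqref{eq:lip},
\[
 \int\eta\bigl(D+2v^2(1-v)\bigr)\le2\int\eta ve+C\beta\int\eta vD^{1/2}.
\]
Fix $\beta\in(0,1]$ with $C\beta\le1$. Using $v^2\le2v^2(1-v)+2^7v^9$, we obtain
\begin{equation}\label{eq:local}
 F(x)^{13/12}\le C\int\eta\,(ve+v^9).
\end{equation}
The function $v$ is $C/\ell$-Lipschitz on $\R^2$. So $v\ge v(y)/2$ on the disk of radius $c\ell v(y)$ about $y$, and
\[
 v(y)^3\le C\bigl(1+|y-x|/\ell\bigr)^2Mv(x)\qquad\text{for all }y.
\]
Insert this in \eqref{eq:local}. The polynomial factors are absorbed by the exponential decay of $\eta$, and we find $F^{13/12}\le C\bigl((Mv)^{1/3}Me+(Mv)^3\bigr)$. Raise this to the power $12/13$, and use $Mv\le1$ and Young's inequality with exponents $13/2$ and $13/11$. This gives $F\le\gamma(Me)^q+C_\gamma(Mv)^2$ for every $\gamma>0$. By Remark~\ref{rem:Ap}, after renaming $\gamma$,
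\begin{equation}\label{eq:F}
 \int wF\le\gamma\int we^q+C_\gamma\int wv^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the conservation law.}
Let $\pi_T$ be the complex measure $T\nu\,d\mathcal H^1$ on $\partial\Omega$. For the functions extended by zero, $\dv T=0$ reads $\bar\partial t+\partial h=-\pi_T$ in $\C$. Hence
\[
 \bar h=-\Be t-\Ca\overline{\pi_T},
\]
because the difference of the two sides is entire and tends to zero at infinity. On $\partial\Omega$ we have $v=0$, so $|T\nu|\le e\le C$. Since $4q/3<2$, the operator $\Ca$ maps finite measures on $\partial\Omega$ boundedly into $L^{4q/3}(\Omega)$. Thus
\[
 \int_\Omega w|\Ca\overline{\pi_T}|^q\le C\|w\|_{L^4(\Omega)}\Bigl(\int_{\partial\Omega}e\Bigr)^q\le C\int_{\partial\Omega}e.
\]
By \eqref{eq:th}, $e^q\le C(|h|^q+m)$ and $|t|^q\le C(v^2+ke^q)$. The bound for $\Be$ on $L^q(w)$ and \eqref{eq:mF} now give
\[
 \int we^q\le C\int wv^2+Ck\int we^q+C\int wF+C\int_{\partial\Omega}e.
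\]
Choose $\kappa_1$ so that $Ck\le1/2$, and then choose $\gamma$ small in \eqref{eq:F}. We conclude that
\begin{equation}\label{eq:F2}
 \int wF\le C\int wv^2+C\int_{\partial\Omega}e.
\end{equation}

\smallskip\noindent\emph{Step 3: absorption.}
On $\partial\Omega$, with unit tangent $\tau$,
\[
 X\cdot T\nu=(X\cdot\nu)\Bigl(\ell^p|\nabla u|^{p-2}|\partial_\tau g|^2-\frac{p-1}pe\Bigr)
 -(X\cdot\tau)\,\ell^p|\nabla u|^{p-2}\partial_\nu u\cdot\partial_\tau g.
\]
For small $\kappa_1$, \eqref{eq:beltrami} gives $X\cdot\nu\ge c$ and $|X|\le C$ there. By Young's inequality, $X\cdot T\nu\le C\ell^p-ce$. Combining \eqref{eq:poh}, \eqref{eq:mF} and \eqref{eq:F2}, we obtain
\[
 \frac12\int wv^2+(\kappa-k)\int we+c\int_{\partial\Omega}e\le C\ell^p+C\kappa\Bigl(\int wv^2+\int_{\partial\Omega}e\Bigr).
\]
Decreasing $\kappa_1$ and using \eqref{eq:F2} once more proves \eqref{eq:key}.

On the disk, $x\cdot T\nu=\ell^pG(|\partial_\nu u|^2)$, where $G(s)=(1+s)^{p/2-1}-\frac{p-1}p(1+s)^{p/2}$. We have $G(0)=1/p$ and $G'\le-1/2$ on $[0,\infty)$, so $G(s)\le(1-s)/2$. Take $\kappa=k$ in \eqref{eq:poh}. By \eqref{eq:beltrami} and \eqref{eq:key}, replacing $X$ by $x$ changes the boundary term by at most $Ck\ell^p$. The last term is also at most $Ck\ell^p$. This proves \eqref{eq:disk}.
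\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Decrease $p_1$ so that $k\le\kappa_1/2$ and $1-Ck\ge1/2$ in \eqref{eq:lower}. First take $\kappa=k$. Then $w_B\ge c\ell^{p-2}$ for every disk of radius $\ell/2$. Summing \eqref{eq:small} and using \eqref{eq:key} gives $\int v^2\le C\ell^{2-p}\int wF\le C\ell^2$. The boundary estimate is contained in \eqref{eq:key}. Identity \eqref{eq:classical} now yields $k\int e\le C\ell^2$, which completes \eqref{eq:apriori}.

By \eqref{eq:lip}, $\int_{B_{\ell/2}(x)}v^2\ge c\ell^2$ whenever $|u(x)|<1/2$. A maximal $\ell$-separated subset of $\{|u|<1/2\}$ therefore has at most $C$ points. This proves the covering statement. Along a subsequence of a given sequence with $\e\to0$, these points converge to those of a finite set $\Sigma\subset\overline\Omega$.

Next take $\kappa=\kappa_1$. Then $\int_\Omega w|\nabla u|^p\le C$ by \eqref{eq:key}, and $\int_\Omega w^{-13}\le C$ by \eqref{eq:beltrami} and \eqref{eq:Ap}. H\"older's inequality bounds $\nabla u$ in $L^{13p/14}(\Omega)\subset L^{13/7}(\Omega)$. Let $x\in\overline\Omega\setminus\Sigma$. On a small disk about $x$, intersected with $\Omega$, we have $u=\rho e^{i\varphi}$ with $\rho\ge1/2$ and $\varphi$ bounded in $W^{1,13/7}\subset L^3$. If $x\in\partial\Omega$, we choose $\varphi$ to agree on the boundary with a fixed smooth function $\varphi_0$; otherwise put $\varphi_0=0$. Inequality \eqref{eq:cacc}, with $\phi=\varphi-\varphi_0$ and $\omega$ the $p$th power of a cutoff, bounds $\nabla u$ in $L^p$ near $x$. Lemma~\ref{lem:free} gives compactness in $C^1$ and $v\to0$ near $x$. By \eqref{eq:v}, any limit $u_*$ satisfies $\dv(|\nabla u_*|^{p-2}u_*\wedge\nabla u_*)=0$, which is the $p$-harmonic map equation for $\Sone$.
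\end{proof}

\section{A single vortex at every scale}\label{sec:one}

In the rest of the paper $\Omega=B_1$ and $g(x)=x$. Let $V(y)=f_\infty(|y|)\bn(y)$ be the radial degree-one solution of
\begin{equation}\label{eq:entire}
 -\Delta U=(1-|U|^2)U\qquad\text{in }\R^2.
\end{equation}
Its profile satisfies $0<f_\infty<1$ on $(0,\infty)$, $f_\infty'(0)>0$ and $1-f_\infty(r)^2\le C(1+r)^{-2}$. We use three classical theorems about \eqref{eq:entire}.
\begin{enumerate}
\item[(Q)] If $U$ is a solution with $\int(1-|U|^2)^2<\infty$, then $|U|\to1$ at infinity and $\int(1-|U|^2)^2=2\pi d^2$, where $d$ is the degree at infinity (Brezis, Merle and Rivi\`ere \cite{BMR}).
\item[(S)] If in addition $d=1$, then $U=e^{i\alpha}V(\cdot-y_0)$ for some $\alpha$ and $y_0$ (Mironescu \cite{Mir96}).
\item[(N)] Every bounded solution of $-\Delta Z+2(V\cdot Z)V=(1-|V|^2)Z$ in $\R^2$ is a real linear combination of $iV$, $\partial_1V$ and $\partial_2V$ (Pacard and Rivi\`ere \cite[Chapter~3]{PR}).
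\end{enumerate}

Consider a sequence of solutions $u$ of \eqref{eq:GL} along which $p\downarrow2$ and $\e\downarrow0$. No relation between the two rates is assumed, so $\ell^{p-2}$ may tend to zero. We omit the sequence index and pass to subsequences freely. Each $u$ has a zero $a\in B_1$, since its boundary degree is one.

\begin{proposition}[The three scales]\label{prop:one}
Along a subsequence, the following statements hold.
\begin{enumerate}
\item[(i)] The maps $u(a+\ell\,\cdot)$ converge in $C^1_{\rm loc}(\R^2)$ to $e^{i\alpha}V$ for some $\alpha$, and $a$ is the only zero of $u$.
\item[(ii)] We have $a\to0$ and $u\to\bn$ in $C^1_{\rm loc}(\overline{B_1}\setminus\{0\})$. Moreover, $\ell^{-p}v$ is bounded in $L^4_{\rm loc}(\overline{B_1}\setminus\{0\})$.
\item[(iii)] If $s\to0$ and $s/\ell\to\infty$, then a further subsequence of $u(a+s\,\cdot)$ converges in $C^1_{\rm loc}(\R^2\setminus\{0\})$ to $e^{i\alpha'}\bn$ for some $\alpha'$. Moreover, $(s/\ell)^pv(a+s\,\cdot)$ is bounded in $L^4_{\rm loc}(\R^2\setminus\{0\})$.
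\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
One core exhausts the right side of \eqref{eq:disk}. We then bound the energy on each dyadic annulus around it and identify the limits.

\smallskip\noindent\emph{Step 1: there is one core.}
Let $x_0$ be a sequence of points with $|u(x_0)|\le1/2$. By \eqref{eq:lip}, a subsequence of $u(x_0+\ell\,\cdot)$ converges in $C^1_{\rm loc}$ to a solution $U$ of the equation in \eqref{eq:entire}, on the plane or on a half-plane, with $|U(0)|\le1/2$. In the second case, \eqref{eq:apriori} gives $\nabla U=0$ on the boundary line. The function $W=1-|U|^2\ge0$ then has zero Cauchy data and satisfies $-\Delta W+2|U|^2W\ge0$. Hopf's lemma gives $W\equiv0$, which is false. So $(1-|x_0|)/\ell\to\infty$ and $U$ is entire.

Take $\kappa=k$, and let $B=B_{R\ell}(x_0)$ with $R\ge1$ fixed. By \eqref{eq:osc} and \eqref{eq:lower},
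\[
 \int_Bwv^2\ge w_B\Bigl(\int_Bv^2-C_0k|B|\Bigr),\qquad w_B\ge(1-Ck)\ell^{p-2}.
\]
Since $k\to0$, it follows that
\begin{equation}\label{eq:mass}
 \liminf\,\ell^{-p}\int_{B_{R\ell}(x_0)}wv^2\ge\int_{B_R}(1-|U|^2)^2.
\end{equation}
By \eqref{eq:disk} and (Q), we have $\int(1-|U|^2)^2=2\pi$. Apply this with $x_0=a$. Then \eqref{eq:disk} and \eqref{eq:mass} force
\begin{equation}\label{eq:neumann}
 \int_{\partial B_1}|\partial_\nu u|^2\longrightarrow0.
\end{equation}
A second sequence $x_0$ as above, with $|x_0-a|/\ell\to\infty$, would give $4\pi\le2\pi$. Hence there is $L\ge1$ such that eventually
\begin{equation}\label{eq:L}
 |u|\ge1/2\qquad\text{on }\overline{B_1}\setminus B_{L\ell}(a).
\end{equation}
The limit $U$ centered at $a$ therefore has degree one. Since $U(0)=0$, (S) gives $U=e^{i\alpha}V$. The only zero of $V$ is nondegenerate, so $C^1$ convergence and \eqref{eq:L} complete (i). In the remaining steps, constants may depend on $L$.

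\smallskip\noindent\emph{Step 2: the energy on annuli.}
We test with the phase correction minus its circular mean, as in \cite{BMR}. Put $r=|x-a|$ and $d=1-|a|$, and recall that $d/\ell\to\infty$. Let $\bn_a$ be the map $(z-a)(1-\bar az)$ divided by its modulus. It equals $g$ on $\partial B_1$, and its phase gradient satisfies $|\xi_a|\le2/r$ in $B_1$. By \eqref{eq:L}, we can write $u=\rho\,\bn_ae^{i\psi}$ for $r\ge L\ell$, where $\psi$ is single valued and vanishes on $\partial B_1$. Extend $\psi$ by zero outside $B_1$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
 \bar\psi(r)=\chi(r/d)\fint_{\partial B_r(a)}\psi,\qquad\phi=\psi-\bar\psi(r).
\]
Then $\phi=0$ on $\partial B_1$. For every $R\ge L\ell$,
\begin{equation}\label{eq:poinc}
 \int_{\{R<r<2R\}}|\phi|^p\le CR^p\int_{\{R<r<16R\}}|\nabla\psi|^p.
\end{equation}
For $R\le d/4$ this is Poincar\'e's inequality on circles. For $R>d/4$, the function $\psi$ vanishes on a fixed proportion of the larger annulus. We then use Poincar\'e's inequality there for $\psi$, and Jensen's inequality for $\bar\psi$.

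Given $s\in[2L\ell,2]$ and $\beta\in(0,1)$, set
\[
 \omega_0=r^{p-2}\min\{r/s,s/r\}^\beta,\qquad
 I=\int_{B_1\setminus B_{L\ell}(a)}\omega_0|\nabla u|^p,\qquad
 K=\int_{\R^2}\omega_0r^{-p}=\frac{4\pi}\beta.
\]
Since $|\nabla\psi|\le2|\nabla u|+2/r$ in $B_1\setminus B_{L\ell}(a)$, summing \eqref{eq:poinc} over dyadic $R$ gives
\[
 \int_{\{r>L\ell\}}\omega_0r^{-p}|\phi|^p\le C(I+K),
\]
with $C$ independent of $s$ and $\beta$. Apply \eqref{eq:cacc} with this $\phi$ and $\omega=(1-\chi(r/2L\ell))\,\omega_0$. We have $\xi-\nabla\phi=\xi_a+\nabla\bar\psi$. The term $\int\omega J\cdot\nabla\bar\psi$ vanishes, because $J$ has zero flux through $\partial B_r(a)$ for $r<d$. The annulus $\{L\ell<r<2L\ell\}$ contributes at most $C$ to each remaining integral, by \eqref{eq:lip}. Outside it, $|\nabla\omega|\le(\beta+p-2)\omega_0/r$. H\"older's inequality therefore yields
\[
 I\le C+CI^{1-1/p}K^{1/p}+C(\beta+p-2)(I+K).
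\]
Fix $\beta$ small. Since $p\to2$, we eventually have $I\le C$, uniformly in $s$. Thus the integral of $|\nabla u|^p$ over $B_1\cap\{s/2<r<2s\}$ is at most $Cs^{2-p}$, and that of $|\nabla u|^2$ is at most $C$. By Lemma~\ref{lem:free}, estimate \eqref{eq:free} holds with a uniform constant at every $x\in\overline{B_1}\setminus B_{2L\ell}(a)$, with radius $|x-a|/8$. This gives the compactness and the $L^4$ bounds in (ii) and (iii), once we know that $a\to0$.

\smallskip\noindent\emph{Step 3: identification of the limits.}
We may assume that $a\to a_*\in\overline{B_1}$ and $u\to u_*$ in $C^1_{\rm loc}(\overline{B_1}\setminus\{a_*\})$, with $|u_*|=1$. The phase gradient $\xi_*$ of $u_*$ is curl free, and it is divergence free by \eqref{eq:v}. So $z\overline{\xi_*}$ is holomorphic in $B_1\setminus\{a_*\}$. By \eqref{eq:neumann}, $\xi_*=iz$ on $\partial B_1\setminus\{a_*\}$. Hence $z\overline{\xi_*}=-i$ on an arc, and therefore everywhere. If $a_*\ne0$, this function would vanish at the origin. Thus $a_*=0$ and $u_*=\bn$, which proves (ii).

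A limit in (iii) has modulus one, and its phase gradient satisfies $|\xi_*|\le C/|z|$. So $z\overline{\xi_*}$ is bounded and holomorphic in $\C\setminus\{0\}$, hence constant. Around the origin, $\xi_*$ has circulation $2\pi$ and flux zero. The constant is therefore $-i$, which proves (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We differentiate the solution along rotations about its zero, and show that the resulting Jacobi field has no nontrivial limit at any of the three scales. At the outer scale this uses the balance of forces on the vortex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a map \emph{positive radial} if it equals $\gamma(|x|)x$ with $\gamma$ positive and Lipschitz on $[0,1]$. We claim that, for suitable $p_0$ and $\e_0$, every solution is positive radial. Otherwise there is a sequence of solutions which are not, with $p\downarrow2$ and $\e\downarrow0$. We apply Proposition~\ref{prop:one} to it.

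\smallskip\noindent\emph{Step 1: the Jacobi field.}
The gradients of $V$ and $\bn$ never vanish. Any sequence of points of $\overline{B_1}$ has a subsequence lying at one of the scales in Proposition~\ref{prop:one}. Hence $\nabla u$ eventually has no zeros in $\overline{B_1}$. The system is then strongly elliptic along $u$, and Schauder theory gives $u\in C^\infty(\overline{B_1})$.

Differentiating the solutions $e^{-i\alpha}u(a+e^{i\alpha}(x-a))$ at $\alpha=0$, we see that $\zeta=(x-a)^\perp\cdot\nabla u-iu$ satisfies
\begin{equation}\label{eq:jacobi}
 -\dv(\A\nabla\zeta)+2\ell^{-p}(u\cdot\zeta)u=\ell^{-p}v\zeta,\qquad
 \A=|\nabla u|^{p-2}\Bigl(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Bigr).
\end{equation}
The corresponding derivatives of $J$ and $\ell^{-p}T$ are divergence free in $B_1$. They are
\begin{align*}
 \dot J&=|\nabla u|^{p-2}\zeta\wedge\nabla u+u\wedge\A\nabla\zeta,\\
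 \dot T&=\bigl(|\nabla u|^{p-2}\nabla u:\nabla\zeta-\ell^{-p}v\,u\cdot\zeta\bigr)I
 -|\nabla u|^{p-2}\nabla\zeta^\top\nabla u-\nabla u^\top\A\nabla\zeta.
\end{align*}
In polar coordinates about $a$ we have $\zeta=e^{i\theta}\partial_\theta(e^{-i\theta}u)$. Consequently
\begin{equation}\label{eq:orth}
 \zeta(a)=0,\qquad\int_0^{2\pi}e^{-i\theta}\zeta(a+re^{i\theta})\,d\theta=0\quad(0<r<1-|a|).
\end{equation}
The field $\zeta_0=x^\perp\cdot\nabla u-iu=\zeta+a^\perp\cdot\nabla u$ also solves \eqref{eq:jacobi}, and it vanishes on $\partial B_1$. Set
\begin{equation}\label{eq:N}
 N=|a|+\sup_{s\ge\ell}\,s^{-1}\|\zeta\|_{L^2(B_1\cap B_s(a))}.
\end{equation}
In Steps 2--4 we assume that $N>0$ along a subsequence and reach a contradiction.

\smallskip\noindent\emph{Step 2: limits outside the core.}
Let $s$ be as in Proposition~\ref{prop:one}(iii), and put $\tilde u=u(a+s\,\cdot)$ and $Z=N^{-1}\zeta(a+s\,\cdot)$. We also allow the outer scale, where $s=1$, $\tilde u=u$ and $Z=\zeta/N$. Then $Z$ solves \eqref{eq:jacobi} for $\tilde u$, with $\ell^{-p}$ replaced by $\lambda=(s/\ell)^p\to\infty$. On compact sets away from the origin, the rescaled tensor $\A$ tends uniformly to the identity, and $\lambda(1-|\tilde u|^2)$ is bounded in $L^4$.

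Test the equation with $\chi^2Z$, where $\chi$ is an interior cutoff vanishing near the origin. The right side is at most $C_\chi\|\chi Z\|_{L^{8/3}}^2$, which is absorbed by interpolation between $H^1$ and $L^2$. Using \eqref{eq:N}, we get
\begin{equation}\label{eq:linear}
 \int\chi^2\bigl(|\nabla Z|^2+\lambda(\tilde u\cdot Z)^2\bigr)\le C_\chi.
\end{equation}
So a subsequence of $Z$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ away from the origin. The limit is orthogonal to $u_*=\lim\tilde u$, so it equals $iu_*\phi$ with $\phi$ real. The rescaled field $\dot J/N$ converges weakly to $\nabla\phi$. Hence $\phi$ is harmonic away from the origin.

By \eqref{eq:N}, the integral of $|Z|^2$ over the disk of fixed radius $R$ about the rescaled zero is eventually at most $R^2$. The $L^2$ convergence therefore extends across the origin. By the mean value property, $\phi$ is bounded near the origin and extends harmonically there. In the case $s\to0$, the same bound shows that $\phi$ is bounded on $\R^2$, hence constant. Then \eqref{eq:orth} gives $\phi=0$. We have proved that
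\begin{equation}\label{eq:neck}
 (Ns)^{-1}\|\zeta\|_{L^2(B_s(a))}\longrightarrow0\qquad\text{if }s\to0\text{ and }s/\ell\to\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: the outer scale.}
We may assume that $a/N\to b\in\R^2$. Locally uniformly in $\overline{B_1}\setminus\{0\}$,
\[
 N^{-1}a^\perp\cdot\nabla u\longrightarrow b^\perp\cdot\nabla\bn=i\bn\,\frac{b\cdot x}{|x|^2}.
\]
Since $\zeta_0$ vanishes on $\partial B_1$, the proof of \eqref{eq:linear} applies to $\zeta_0/N$ with cutoffs that need not vanish on the boundary. Thus $\zeta/N\to i\bn\phi$ in $L^2(B_1)$, and $\phi+b\cdot x/|x|^2$ belongs to $H^1$ near $\partial B_1$ and has zero trace there. As $\phi$ is harmonic in $B_1$, we get $\phi=-b\cdot x$.

Let $\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ near the origin. Since $\dv\dot T=0$ in the whole disk, $\int\dot T\nabla\chi=0$. On the support of $\nabla\chi$, the function $\ell^{-p}v$ is bounded in $L^2$ and $u\cdot\zeta/N\to0$ in $L^2$. So, with $\xi_0=x^\perp/|x|^2$,
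\[
 N^{-1}\dot T\rightharpoonup(\xi_0\cdot\nabla\phi)I-\xi_0\otimes\nabla\phi-\nabla\phi\otimes\xi_0
\]
there. For $\nabla\phi=-b$, this matrix maps $\bn$ to $b^\perp/|x|$. Therefore
\[
 0=\int_{B_1}\frac{\chi'(|x|)}{|x|}\,b^\perp\,dx=-2\pi b^\perp.
\]
We conclude that
\begin{equation}\label{eq:outer}
 |a|/N\longrightarrow0,\qquad\|\zeta\|_{L^2(B_1)}/N\longrightarrow0.
\end{equation}

\smallskip\noindent\emph{Step 4: the core.}
By \eqref{eq:N} and \eqref{eq:outer}, there are radii $s\ge\ell$ with $\|\zeta\|_{L^2(B_1\cap B_s(a))}\ge Ns/2$. By \eqref{eq:neck} and \eqref{eq:outer}, the ratio $s/\ell$ stays bounded. The maps $N^{-1}\zeta(a+\ell\,\cdot)$ are bounded in $L^2_{\rm loc}$. By \eqref{eq:lip} and Proposition~\ref{prop:one}(i), they solve linear systems whose coefficients are locally bounded in $C^{1/4}$ and whose principal part tends to $-\Delta$. A subsequence therefore converges in $C^1_{\rm loc}$ to a map $Z\not\equiv0$. With $U=e^{i\alpha}V$, it satisfies
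\[
 -\Delta Z+2(U\cdot Z)U=(1-|U|^2)Z,\qquad\int_{B_R}|Z|^2\le R^2\quad(R\ge1).
\]
In particular $-\Delta|Z|^2\le C(1+|y|)^{-2}|Z|^2$. The local maximum estimate on the disks $B_{|y|/2}(y)$ shows that $Z$ is bounded. By (N), $Z=c_0iU+c_1\partial_1U+c_2\partial_2U$. The first condition in \eqref{eq:orth} gives $c_1=c_2=0$, since $\nabla U(0)$ is invertible. The second gives $c_0=0$. This is the desired contradiction.

Hence eventually $N=0$, that is, $a=0$ and $u=\Phi(r)e^{i\theta}$ with $\Phi:[0,1]\to\C$ smooth. We know that $\Phi'(0)\ne0$ and that $\Phi$ vanishes only at $0$. Since $J$ has zero flux through circles, $\Phi\wedge\Phi'=0$. So the argument of $\Phi$ is constant, and $\Phi(1)=1$ shows that $u$ is positive radial. This proves the claim.

\smallskip\noindent\emph{Step 5: uniqueness and convergence.}
A solution exists, since $\E_\e$ has a minimizer. Let $u_j=\gamma_j(|x|)x$, $j=0,1$, be positive radial solutions. The maps $u_s=((1-s)\gamma_0^2+s\gamma_1^2)^{1/2}x$, $0\le s\le1$, form a $C^1$ curve in $W^{1,p}$ with trace $g$. The radial function $P_s=|u_s|^2$ is affine in $s$, so
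\[
 |\nabla u_s|^2=\frac{(\partial_rP_s)^2}{4P_s}+\frac{P_s}{r^2}
\]
is convex in $s$. The potential term then makes $s\mapsto\E_\e(u_s)$ strictly convex unless $u_0=u_1$. Its derivative vanishes at both endpoints, so $u_0=u_1$.

Finally, fix $p\in(2,p_0)$, where we take $p_0\le p_1$. The function $v$ is radial and $C/\ell$-Lipschitz. Hence $v\ge v(x)/2$ on an annulus of radius $|x|$ and width $c\ell v(x)$, and \eqref{eq:apriori} gives $v(x)^3\le C\ell/|x|$. Thus $u_\e\to\bn$ uniformly on $\overline{B_1}\setminus B_r$. The compactness argument in the proof of Theorem~\ref{thm:star} applies with $\Sigma=\{0\}$ and yields \eqref{eq:conv}.
\end{proof}

\begin{remark}[All values of $\e$]\label{rem:all}
Theorem~1.1 of the preprint \cite{DLLM}, as quoted in \cite{CLWY2}, states that for $p=2$ the radial solution is the only solution on the disk for every $\e>0$. Nothing above depends on this result. If it is granted, then after decreasing $p_0$ the uniqueness in Theorem~\ref{thm:main} holds for \emph{all} $\e>0$.

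Indeed, take solutions with $p\downarrow2$ and $\e\to\e_*\in[\e_0,\infty]$. By Lemma~\ref{lem:reg} they converge in $C^1(\overline{B_1})$ to the radial solution $u_*$ for $p=2$, which is the map $x$ if $\e_*=\infty$. The gradient of $u_*$ never vanishes, and its only zero is nondegenerate. Its second variation is coercive on $H^1_0$ by \cite{Mir95}. The quadratic form of \eqref{eq:jacobi} is therefore eventually coercive, so $\zeta_0=0$. The end of Step~4 and Step~5 then apply unchanged.
\end{remark}

\end{document}
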